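\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CC}{\mathbb{C}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf An elementary construction of the supertableau bases\\
for covariant representations of $\gl_{m|n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Molev, every covariant representation of $\gl_{m|n}$ has
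a basis labelled by supertableaux, in which the even generators act by the
Gelfand--Tsetlin formulas and the odd generators act by explicit rational
formulas. We give a short self-contained proof, with the same coefficients
and the same basis vectors. After a rescaling, the matrix elements are
expressed through the factors $1\pm1/(x-y)$, where $x$ and $y$ are contents
of boxes. The theorem then follows from one partial fraction expansion and
a comparison of the two orders in which two entries of a tableau can be
changed. No Yangian representation theory, Serre relations or character
formulas are used.
\end{abstract}

\section{Introduction}\label{sec:int}

The tensor powers of $\CC^{m|n}$ are completely reducible over the Lie
superalgebra $\gl_{m|n}$, and their irreducible summands $L(\la)$ are known
as the {\it covariant representations}. Berele and Regev~\cite{br} and
Sergeev~\cite{s} showed that the weight multiplicities of $L(\la)$ count
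supertableaux. One would therefore like a basis labelled by these tableaux
with an explicit action of the generators, as found by Gelfand and
Tsetlin~\cite{gt} for $\gl_m$.

Following the work of Palev~\cite{p1,p2} on $\gl_{m|1}$ and on essentially
typical representations, two solutions were given in 2010. Stoilova and Van
der Jeugt~\cite{sv} derived the branching rules from the character formula
and wrote down the matrix elements in an orthonormal basis. They outlined a
verification of all defining relations, including the Serre relations.
Molev~\cite[Theorem~4.18]{m} obtained a basis in which both $\gl_m$ and
$\gl_n$ act by the classical formulas. His proof makes the spaces of
$\gl_m$-highest vectors into irreducible modules over the Yangian of
$\gl_n$. It identifies them with the skew modules studied in \cite{nt2} by
computing Drinfeld polynomials, and it finds the odd matrix elements by
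calculations in a Mickelsson--Zhelobenko superalgebra.

In this paper we prove Molev's theorem directly. We define operators on the
span of the supertableaux by products over boxes, which have the same form
for all simple roots apart from one extra factor for the odd root. Only the
commutators of raising with lowering generators need to be computed. Their
diagonal entries come from a partial fraction expansion. Each off-diagonal
entry consists of two terms, which cancel. The resulting module is
irreducible for a combinatorial reason, and so it is $L(\la)$. This takes up
Section~\ref{sec:rep}, and a rescaling in Section~\ref{subsec:norm} completes
the proof of the matrix element formulas. The only fact about $L(\la)$ that
we use is its definition. In particular, the classical Gelfand--Tsetlin
formulas and the character formula are obtained along the way. In
Section~\ref{subsec:low} we deduce that the basis vectors are the monomials
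in lowering operators by which they were defined in \cite{m}.

The closest earlier argument is the proof of the Gelfand--Tsetlin formulas
for $\mathfrak{sl}_n$ by Hersh and Lenart~\cite{hl}. It uses the framework of
Donnelly~\cite{d}, where the same two kinds of matrix entries are checked on
a lattice of tableaux. For the roots of $\gl_m$ our products telescope to the
edge labels of \cite{hl}. Products of this form, with independent variables in
place of contents, are familiar from the geometry of partial flag varieties;
see \cite{gv,grtv}. The pairing of entries in Lemma~\ref{lem:poles} is that of
Bender and Knuth~\cite{bk}. What we add is the treatment of the odd root, the
uniform verification box by box, and the rescaling which gives the
coefficients of \cite{m}. For later developments of the formulas of \cite{sv},
concerning infinite-dimensional modules and super Yangians, see
\cite{fsz,l,flz}.

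\section{Main results}\label{sec:mr}

Let $m,n\geqslant1$ and let $E_{ij}$ be the matrix units of $\gl_{m|n}$. Put
$\ve_s=1$ for $s\leqslant m$ and $\ve_s=-1$ for $s>m$, so that $E_{ij}$ is odd
when $\ve_i\ne\ve_j$. We write $L(\la)$ for the irreducible module containing
a nonzero vector which is killed by the $E_{ij}$ with $i<j$ and on which each
$E_{ss}$ acts by $\la_s$. The weight $\la$ is {\it covariant\/} if
$(\la_1,\dots,\la_m)$ and $(\la_{m+1},\dots,\la_{m+n})$ are partitions and the
second has at most $\la_m$ nonzero parts. We fix such a weight. Its diagram
$\Ga_\la$ has $\la_i$ boxes in row $i\leqslant m$, and $\la_{m+p}$ further
boxes in column $p\leqslant n$.

A {\it supertableau\/} is a map $\La:\Ga_\la\to\{1,\dots,m+n\}$ which weakly
increases along rows and down columns, and in which no entry $s\leqslant m$
is repeated in a column and no entry $s>m$ is repeated in a row. Let $S_s$ be
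the set of boxes with entry $s$, and let $\om_s=|S_s|$. The tuple
$(\om_1,\dots,\om_{m+n})$ is the {\it weight\/} of $\La$.

We use the parameters of \cite{m}. For $i\leqslant s\leqslant m$, row $i$ of
$\La$ has $\la_{si}$ entries $\leqslant s$. Put $\mu_i=\la_{mi}$ and $r=\mu_1$.
For $0\leqslant p\leqslant n$ the entries $\leqslant m+p$ lie in the first
$r+p$ columns, and column $j$ has $\la'_{r+p,j}$ of them. Set
\begin{gather*}
l_i=\la_i-i+1,\qquad l_{si}=\la_{si}-i+1,\qquad l'_{r+p,j}=\la'_{r+p,j}-j+1,\\
\si_i=l_{mi},\qquad k_i=\la_i-\mu_i,\qquad
P_s(u)=\prod_{i=1}^s(u-l_{si}),\qquad Q_p(u)=\prod_{j=1}^{r+p}(u-l'_{r+p,j}).
\end{gather*}
These polynomials have simple roots. A dot will denote the derivative.

The partitions $\mu=(\mu_1,\dots,\mu_m)$ that occur are those with
$0\leqslant k_i\leqslant n$ for all $i$; we call them {\it admissible}. Among
the supertableaux with a given $\mu$ there is an entrywise smallest one,
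$\La^\mu$. It has $i$ throughout row $i$ of $\mu$, and $m+1,m+2,\dots$ along
each row of $\Ga_\la/\mu$. Its parameters $l'_{r+p,j}$ are denoted by
$l^0_{r+p,j}$.

Theorem~\ref{thm:main} below provides a basis $\ze_\La$ of $L(\la)$ such that
\begin{equation}\label{act}
E_{ss}\,\ze_\La=\om_s\,\ze_\La,\qquad
E_{s,s+1}\,\ze_\La=\sum_{\La'}c_{\La\La'}\,\ze_{\La'},\qquad
E_{s+1,s}\,\ze_\La=\sum_{\La'}d_{\La\La'}\,\ze_{\La'}.
\end{equation}
The supertableaux $\La'$ arise from $\La$ by changing one entry $s+1$ to $s$
in the first sum, and one entry $s$ to $s+1$ in the second. Suppose that this
entry is in row $i$ and column $j$. In terms of the parameters of $\La$, the
coefficients for $s<m$ are
\begin{equation}\label{gtm}
c_{\La\La'}=-\frac{P_{s+1}(l_{si})}{\dot P_s(l_{si})},\qquad
d_{\La\La'}=\frac{P_{s-1}(l_{si})}{\dot P_s(l_{si})},
\end{equation}
and for $s=m+p>m$ they are
\begin{equation}\label{gtn}
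c_{\La\La'}=-\frac{Q_{p+1}(l'_{r+p,j})}{\dot Q_p(l'_{r+p,j})},\qquad
d_{\La\La'}=\frac{Q_{p-1}(l'_{r+p,j})}{\dot Q_p(l'_{r+p,j})}.
\end{equation}

For $s=m$ we need two abbreviations. Let $\de_i$ be the $i$-th unit vector.
If $\mu$ and $\mu+\de_i$ are admissible, put
\begin{equation}\label{gamma}
\begin{aligned}
\ga_i(\mu)={}&\prod_{p=1}^{k_i-1}\frac{\si_i+m}{\si_i+m+\la_{m+p}}\,
\prod_{j=i+1}^m\Big(\frac{\si_i-\si_j}{\si_i-\si_j+1}\Big)^{\min\{k_j,\,k_i-1\}}\\
&\times\prod_{j=1}^{i-1}(-1)^{k_j}\,\frac{\si_i-l_j}{\si_i-\si_j}\,
\Big(\frac{\si_i-\si_j}{\si_i-\si_j+1}\Big)^{\min\{k_j,\,k_i\}}.
\end{aligned}
\end{equation}
For $z=r$ and $z=r-1$ put
\[
R_z(\La)=\prod_{p=1}^{n-1}\prod_{j=1}^{z+p}
\frac{z+p+l'_{r+p,j}}{z+p+l^0_{r+p,j}}.
\]
No numerator or denominator in these products vanishes. If the entry is
changed in row $i\geqslant2$, then
\begin{equation}\label{oddi}
c_{\La\La'}=\frac{(\si_i+m)\,\ga_i(\mu)}{(\si_i-r)^{k_i}}\,
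\frac{Q_1(-\si_i)}{\dot Q_0(-\si_i)},\qquad
d_{\La\La'}=\frac{(\si_i-r-1)^{k_i}}{\ga_i(\mu-\de_i)}\,
\frac{P_{m-1}(\si_i)}{\dot P_m(\si_i)}.
\end{equation}
If it is changed in row $1$, then
\begin{equation}\label{oddone}
\begin{aligned}
c_{\La\La'}&=(-1)^{k_1}(r+m)\,\ga_1(\mu)\,R_r(\La)\,\frac{Q_1(-r)}{Q_0(-r)},\\
d_{\La\La'}&=\frac{(-1)^{k_1}}{\ga_1(\mu-\de_1)\,R_{r-1}(\La)}\,
\frac{P_{m-1}(r)}{\dot P_m(r)}.
\end{aligned}
\end{equation}
Written out, these are the formulas of \cite[Theorem~4.18]{m}. To compare
them, note that $l'_{rj}=l^0_{rj}$, and that in the first formula of
\eqref{oddi} the number $-\si_i$ is the root $l'_{r,\mu_i+1}$ of $Q_0$. Also,
$\min\{k_j,k_i\}-\min\{k_j,k_i-1\}$ is $1$ for $k_j\geqslant k_i$ and $0$
otherwise, so two products of \cite{m} are merged in \eqref{gamma}.

\section{A representation on supertableaux}\label{sec:rep}

The {\it content\/} of the box $\al$ in row $i$ and column $j$ is $x_\al=j-i$.
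Boxes with equal entries have distinct contents, since otherwise that entry
would fill a $2\times2$ square.

The definition of a supertableau restricts only pairs of adjacent entries.
A permitted pair stays permitted when its left or upper entry is decreased,
and also when its right or lower entry is increased. We call this property
{\it monotonicity}. It implies that the entrywise minimum and maximum of two
supertableaux are supertableaux.

Draw an {\it arrow\/} $\La\xrightarrow{s}\La'$ between two supertableaux if
they differ in a single box $\al$, where $\La(\al)=s+1$ and $\La'(\al)=s$.
Attach to it the numbers
\begin{equation}\label{AB}
A=\prod_{\be\in S_{s+1}\setminus\al}\Big(1-\frac{\ve_{s+1}}{x_\al-x_\be}\Big),
\qquad
B=\prod_{\be\in S_s\setminus\al}\Big(1+\frac{\ve_s}{x_\al-x_\be}\Big).
\end{equation}
The two index sets are the same for $\La$ and $\La'$. The denominators are
nonzero, because $\al$ and $\be$ have equal entries in one of the two tableaux.

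Given $\La$ and $s$, call a box of $S_s\cup S_{s+1}$ {\it switchable\/} if
changing its entry to the other of the values $s,s+1$ gives a supertableau.
These boxes correspond to the arrows with label $s$ that begin or end at $\La$.

\begin{lem}\label{lem:poles}
The numbers $A$ and $B$ are nonzero for every arrow. For any $\La$ and $s$,
the function
\[
\Phi_s(u)=\prod_{\be\in S_s}\Big(1+\frac{\ve_s}{u-x_\be}\Big)
\prod_{\be\in S_{s+1}}\Big(1-\frac{\ve_{s+1}}{u-x_\be}\Big)
\]
has the expansion
\begin{equation}\label{pf}
\Phi_s(u)=1+\ve_s\sum_{\al\in S_s}\frac{AB}{u-x_\al}
-\ve_{s+1}\sum_{\al\in S_{s+1}}\frac{AB}{u-x_\al},
\end{equation}
where $\al$ runs over switchable boxes only, and $A,B$ belong to the
corresponding arrow.
\end{lem}

\begin{proof}
A switchable box $\al$ is the only box of content $x_\al$ in the skew diagram
$D=S_s\cup S_{s+1}$. Hence $\Phi_s$ has at most a simple pole at $x_\al$, with
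the residue shown in \eqref{pf}. Both claims will follow once we know that the
poles of $\Phi_s$ are exactly the contents of the switchable boxes.

Let $s<m$. If a column contains both $s$ and $s+1$, then neither of these two
boxes is switchable, and their factors in $\Phi_s$ cancel. In any row of $D$,
the boxes paired with a box below come first and those paired with a box above
come last. So the unpaired boxes form one segment in each row. The switchable
boxes are the last $s$ and the first $s+1$ of each segment. Suppose that a
segment has $s$ in the boxes of contents $y,\dots,x$ and $s+1$ in those of
contents $x+1,\dots,z$. Its factors telescope to
\[
\frac{u-y+1}{u-x}\cdot\frac{u-z-1}{u-x-1},
\]
where a fraction equals $1$ if the corresponding part of the segment is empty.
A lower segment lies strictly to the left of a higher one, so contents in
different segments differ by at least $2$. Thus the zeros $y-1$ and $z+1$
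cancel no pole of another segment, and the poles are as claimed. The case
$s>m$ follows by transposing $D$ and replacing $u$ by $-u$.

Let $s=m$. The conditions on the filling of $D$ say that a box with a right
neighbour in $D$ contains $m$, and a box with an upper neighbour in $D$
contains $m+1$. So $D$ has no $2\times2$ square, its connected components are
ribbons, and the switchable boxes are the upper right ends of the ribbons.
A ribbon with contents $y,\dots,z$ contributes $(u-y+1)/(u-z)$ to $\Phi_m$.
Contents in different ribbons differ by at least $2$, so again no pole is
cancelled.
\end{proof}

The arrows with label $m$ need one more factor. For admissible $\mu$ and
$\mu+\de_i$, define the nonzero number
\begin{equation}\label{theta}
\theta_i(\mu)=(-1)^{k_i-1}\,\ga_i(\mu)\prod_{t=i}^m(\si_i+t).
\end{equation}
In this section we use only the following property.

\begin{lem}\label{lem:theta}
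Let $i\ne j$ and $x=\si_i-\si_j$. If $\mu$, $\mu+\de_i$, $\mu+\de_j$ and
$\mu+\de_i+\de_j$ are admissible, then
\[
(1+x)\,\theta_i(\mu)\,\theta_j(\mu+\de_i)
=(1-x)\,\theta_j(\mu)\,\theta_i(\mu+\de_j).
\]
\end{lem}

\begin{proof}
By symmetry we may take $j<i$. The part of $\theta_i(\mu)$ that depends on
$\mu_j$ and the part of $\theta_j(\mu)$ that depends on $\mu_i$ are,
respectively,
\[
\frac{(-1)^{k_j}}{x}\Big(\frac{x}{x+1}\Big)^{\min\{k_i,\,k_j\}}
\qquad\text{and}\qquad
\Big(\frac{x}{x-1}\Big)^{\min\{k_i,\,k_j-1\}}.
\]
All other factors are common to the two sides and may be dropped. Adding
$\de_i$ replaces $(x,k_i)$ by $(x+1,k_i-1)$, and adding $\de_j$ replaces
$(x,k_j)$ by $(x-1,k_j-1)$. Both sides then reduce to $(-1)^{k_j}$.
\end{proof}

Set $\theta=\theta_i(\mu)$ for an arrow with label $m$ that changes $\mu$ to
$\mu+\de_i$, and $\theta=1$ for all other arrows. Let $V$ be the vector space
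with a basis $\xi_\La$ labelled by the supertableaux. Define operators on $V$ by
\begin{equation}\label{ef}
H_s\,\xi_\La=\om_s\,\xi_\La,\qquad
e_s\,\xi_\La=\sum_{\La\xrightarrow{s}\La'}\theta A\;\xi_{\La'},\qquad
f_s\,\xi_{\La'}=\sum_{\La\xrightarrow{s}\La'}\theta^{-1}B\;\xi_\La.
\end{equation}

\begin{prop}\label{prop:rel}
The operators $H_s$ commute with each other, and
\begin{gather}
[H_t,e_s]=(\de_{ts}-\de_{t,s+1})\,e_s,\qquad
[H_t,f_s]=-(\de_{ts}-\de_{t,s+1})\,f_s,\label{relh}\\
e_sf_t=f_te_s\quad(s\ne t),\qquad
\ve_s\,e_sf_s-\ve_{s+1}f_se_s=\ve_sH_s-\ve_{s+1}H_{s+1}.\label{relef}
\end{gather}
\end{prop}

\begin{proof}
Only \eqref{relef} needs proof. A term of $e_sf_t\,\xi_\La$ or of
$f_te_s\,\xi_\La$ changes $s+1$ to $s$ in some box $\al$, and $t$ to $t+1$ in
some box $\be$. The terms with $\al=\be$ occur only for $s=t$, and they form
the diagonal matrix entries. For these entries the second relation is the
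equality of the coefficients of $u^{-1}$ in \eqref{pf}, expanded at infinity.

Now let $\al\ne\be$, and let $\La''$ be the resulting supertableau. It
determines $\al$ and $\be$. The intermediate fillings for the two orders are
$\max(\La,\La'')$ and $\min(\La,\La'')$, and both are supertableaux. So each of
$e_sf_t$ and $f_te_s$ contributes exactly one term to the coefficient of
$\xi_{\La''}$. The factors in \eqref{AB} that involve a third box are the same
in the two terms. With $x=x_\al-x_\be$, the factors that involve both $\al$
and $\be$ are as follows:
\[
\begin{array}{c|ccc}
 & t=s & t=s+1 & \text{other }t\\ \hline
e_sf_t & 1-\ve_{s+1}/x & 1-\ve_{s+1}/x & 1\\
f_te_s & 1-\ve_s/x & 1-\ve_{s+1}/x & 1
\end{array}
\]
Only arrows with label $m$ change $\mu$. Hence, unless $s=t=m$, the factors
$\theta$ also agree and the two terms are equal.

If $s=t=m$, let $\al$ and $\be$ lie in rows $i$ and $j$, and let $\mu$ belong
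to $\max(\La,\La'')$. Both boxes can be added to $\mu$, so $i\ne j$ and
$x=\si_i-\si_j$. The sum of the two terms is a multiple of
\[
\Big(1+\frac1x\Big)\frac{\theta_i(\mu)}{\theta_j(\mu)}
+\Big(1-\frac1x\Big)\frac{\theta_i(\mu+\de_j)}{\theta_j(\mu+\de_i)},
\]
which is zero by Lemma~\ref{lem:theta}.
\end{proof}

Let $M$ be the supertableau with $i$ throughout each row $i\leqslant m$, and
with $m+p$ in the remaining boxes of column $p$. It has weight $\la$, and
$M\leqslant\La$ entrywise for every $\La$. Let $X_q$ be the set of those $\La$
for which $\La(\al)\leqslant q$ implies $\La(\al)=M(\al)$. Thus $X_1$ consists
of all supertableaux, and $X_{m+n}=\{M\}$. For $\La\in X_q$, the numbers
$\om_1,\dots,\om_q$ determine the positions of the entries $\leqslant q$. So
{\it an element of $X_q$ is determined by its weight and by the sets $S_t$
with $t>q+1$}.

\begin{lem}\label{lem:ker}
The common kernel of $e_1,\dots,e_{q-1}$ is spanned by the $\xi_\La$ with
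$\La\in X_q$. The same holds for the transposes of $f_1,\dots,f_{q-1}$ and the
dual basis $\xi^*_\La$ of $V^*$.
\end{lem}

\begin{proof}
These vectors lie in the kernel, since no entry can fall below that of $M$.
For the converse we pass from $q$ to $q+1$. By the observation above, the
vectors $e_q\,\xi_\La$ with $\La\in X_q$ involve pairwise disjoint sets of
basis vectors. It therefore suffices to show that $e_q\,\xi_\La\ne0$ for
$\La\in X_q\setminus X_{q+1}$.

Choose a box $\al=(i,j)$ with $\La(\al)=q+1>M(\al)$ and with $i+j$ minimal.
Then $\La$ agrees with $M$ at the left and upper neighbours of $\al$. Since
$M(\al)\leqslant q$, monotonicity allows us to change the entry of $\al$ to
$q$. The coefficient of this arrow is nonzero by Lemma~\ref{lem:poles}.

The transposes of the $f_s$ act along the same arrows as the $e_s$, also with
nonzero coefficients, so the argument applies to them as well.
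\end{proof}

\begin{thm}\label{thm:iso}
There is a linear isomorphism $V\to L(\la)$ under which $H_s$, $e_s$ and $f_s$
become $E_{ss}$, $E_{s,s+1}$ and $E_{s+1,s}$.
\end{thm}

\begin{proof}
Let $U$ be the associative algebra with generators $H_s,e_s,f_s$ and the
relations of Proposition~\ref{prop:rel}. It acts on $V$. It also acts on
$L(\la)$ through the stated generators of $\gl_{m|n}$, and this action is
irreducible.

Let $W\ne0$ be a submodule of $V$. Each $e_s$ lowers the sum of the entries, so
$W$ contains a nonzero vector killed by all $e_s$. By Lemma~\ref{lem:ker},
$\xi_M\in W$. If $W\ne V$, the same reasoning shows that the annihilator of $W$
in $V^*$ contains $\xi_M^*$, a contradiction. Thus $V$ is irreducible.

Let $\ze$ be a highest vector of $L(\la)$, and let $K$ be the submodule of
$V\oplus L(\la)$ generated by $(\xi_M,\ze)$. By \eqref{relh} and \eqref{relef},
$K$ is spanned by the images of this vector under monomials in the $f_s$. Its
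subspace of weight $\la$ is therefore one-dimensional, and so $K$ contains
neither summand. By irreducibility, $K$ meets both summands trivially and
projects onto both. Hence it is the graph of an isomorphism.
\end{proof}

\section{Basis vectors and matrix elements}\label{sec:bas}

From now on we identify $V$ with $L(\la)$.

\subsection{Normalization of the basis}\label{subsec:norm}

For a supertableau $\La$ with parameters $\mu$ and $r$, set
$\ze_\La=N(\La)\,\xi_\La$, where
\begin{equation}\label{N}
N(\La)=\prod_{\be\in\mu}\ \prod_{\La^\mu(\be)\leqslant t<\La(\be)}(t+x_\be)
\ \cdot\prod_{\be\in\Ga_\la/\mu}\ \prod_{\La^\mu(\be)\leqslant m+p<\La(\be)}
(r+p-x_\be).
\end{equation}
For $\be=(i,j)$ we have $t\geqslant i$ and $r+p\geqslant j$ in these products,
so all factors are positive.

\begin{thm}\label{thm:main}
The vectors $\ze_\La$, where $\La$ runs over the supertableaux of shape
$\Ga_\la$, form a basis of $L(\la)$. The generators of $\gl_{m|n}$ act on them
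by \eqref{act}, with the coefficients \eqref{gtm}, \eqref{gtn}, \eqref{oddi}
and \eqref{oddone}.
\end{thm}

\begin{proof}
Take an arrow $\La\xrightarrow{s}\La'$ with box $\al=(i,j)$. Put $x=x_\al$ and
$w=\theta\,N(\La)/N(\La')$. By Theorem~\ref{thm:iso} and \eqref{ef}, we only
have to check that the coefficients listed in Section~\ref{sec:mr} satisfy
\begin{equation}\label{goal}
c_{\La\La'}=wA,\qquad d_{\La'\La}=B/w.
\end{equation}
For any supertableau, telescoping along rows and along columns gives
\begin{align}
\prod_{\be\in S_s}\Big(1-\frac1{u-x_\be}\Big)
&=\frac{P_s(u)}{(u+s-1)\,P_{s-1}(u)},&&1\leqslant s\leqslant m,\label{telP}\\
\prod_{\be\in S_{m+p}}\Big(1-\frac1{u+x_\be}\Big)
&=\frac{Q_p(u)}{(u+r+p-1)\,Q_{p-1}(u)},&&1\leqslant p\leqslant n.\label{telQ}
\end{align}
For $s\leqslant m$, write \eqref{telP} for $\La'$, replace $u$ by $u+1$, invert,
and take the residue at $u=x$. This gives
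\begin{equation}\label{resB}
\frac{B}{x+s}=\frac{P_{s-1}(l_{si})}{\dot P_s(l_{si})}
\qquad\text{with the parameters of }\La',
\end{equation}
for which $l_{si}=x+1$.

If $s<m$, then $w=x+s$, and \eqref{resB} is the second relation in
\eqref{goal}. The first is obtained by writing \eqref{telP} for $\La$ and
$s+1$ and taking the residue at $u=x$. If $s=m+p>m$, then $w=r+p-x$, and the
same two calculations apply to \eqref{telQ}, with $-x$ and $r+p$ in place of
$x$ and $s$.

Let $s=m$. We use the parameters of $\La$, so that $x=\si_i$, and we write
$k=k_i$. The residue of \eqref{telQ} with $p=1$ at $u=-x$ gives
\[
\frac{Q_1(-x)}{\dot Q_0(-x)}=(x-r)A\quad(i\geqslant2),\qquad
\frac{Q_1(-r)}{Q_0(-r)}=-A\quad(i=1).
\]
For $i=1$ we also have $R_r(\La')=R_r(\La)$. Indeed, for $p\geqslant1$ the
entries $\leqslant m+p$ occupy the same boxes in $\La$ and $\La'$, and within
the first $r+p$ columns they occupy the same boxes in $\La^\mu$ and
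$\La^{\mu+\de_1}$. Put $\rho=(r-x)^{1-k}$ if $i\geqslant2$, and $\rho=R_r(\La)$
if $i=1$. In view of \eqref{resB}, formulas \eqref{oddi} and \eqref{oddone}
now read
\[
\frac{c_{\La\La'}}{A}=\frac{B}{d_{\La'\La}}=(-1)^{k-1}(x+m)\,\ga_i(\mu)\,\rho.
\]
By \eqref{theta}, it remains to show that
\[
\frac{N(\La')}{N(\La)}=\rho^{-1}\prod_{t=i}^{m-1}(x+t).
\]

The product over $t$ is the new contribution of $\al$ to \eqref{N}. In each of
the $k-1$ boxes to the right of $\al$, the entry of $\La^{\mu+\de_i}$ is one
less than that of $\La^\mu$. Each of these boxes therefore gains one factor,
equal to $r'-x$, where $r'$ is the first part of $\mu+\de_i$. For $i\geqslant2$
we have $r'=r$ and nothing else changes, as required.

For $i=1$ the gained factors equal $1$, but each old factor $r+p-x_\be$
increases by $1$. For fixed $p$ and for $\be$ in a fixed column
$j\leqslant r+p$, the numbers $-x_\be$ in these factors run from $l'_{r+p,j}$
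to $l^0_{r+p,j}-1$. The ratios of new to old factors telescope to
$(r+p+l^0_{r+p,j})/(r+p+l'_{r+p,j})$, and the product over $p$ and $j$ is
$R_r(\La)^{-1}$.
\end{proof}

The first formula in \eqref{act} gives the character formula of \cite{br,s}.

\begin{cor}
The character of $L(\la)$ is the supersymmetric Schur polynomial
$\sum_\La y_1^{\om_1}\cdots y_{m+n}^{\om_{m+n}}$, where $\La$ runs over the
supertableaux of shape $\Ga_\la$.\qed
\end{cor}

\begin{example}
Let $m=1$, $n=2$ and $\la_1\geqslant2$. For $\la_3\leqslant a\leqslant\la_2$,
let $\La'$ have only $1$'s in its first row and $a$ entries $2$ in its first
column. Let $\La$ be obtained by changing the last $1$ to $2$. For the arrow
from $\La$ to $\La'$ we find
\[
A=\frac{\la_1+a}{\la_1},\qquad B=\theta=\la_1,\qquad
\frac{N(\La)}{N(\La')}=\frac{\la_1+a+1}{\la_1+\la_2+1}.
\]
Hence
\[
E_{12}\,\ze_\La=\frac{(\la_1+a)(\la_1+a+1)}{\la_1+\la_2+1}\,\ze_{\La'},\qquad
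E_{21}\,\ze_{\La'}=\frac{\la_1+\la_2+1}{\la_1+a+1}\,\ze_\La,
\]
in agreement with the last example of \cite{m}.\qed
\end{example}

\subsection{Lowering operators}\label{subsec:low}

The matrix element formulas are now proved. In \cite{m} the basis vectors are
introduced by applying certain operators to the highest vector. We recall that
definition and show that it gives the vectors $\ze_\La$.

For $q\leqslant m$, let $\pi_q$ be the projection of $V$ onto the space
$V^{(q)}$ of $\gl_q$-highest vectors along $f_1V+\dots+f_{q-1}V$. By
Lemma~\ref{lem:ker}, it fixes the $\xi_\La$ with $\La\in X_q$ and kills the
other basis vectors. Put $h_i=E_{ii}-i+1$. The lowering and raising operators
of \cite{m} act by
\[
s_{q+1,i}=\pi_q\,E_{q+1,i}\prod_{t=i+1}^q(h_i-h_t)
\]
on $V^{(q)}$, for $i\leqslant q<m$, and by
\[
z_{ai}=\pi_m\,E_{ai}\prod_{t=i+1}^m(h_i-h_t),\qquad
z_{ia}=\pi_m\,E_{ia}\prod_{t=1}^{i-1}(h_i-h_t)
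\]
on $V^{(m)}$, for $i\leqslant m<a$. On the subspace of $V^{(m)}$ of
$\gl_m$-weight $\mu$, define
\begin{equation}\label{T}
T_{ab}(u)=\de_{ab}+\frac1{u+m}\Big(E_{m+a,m+b}
+\sum_{i=1}^m\frac{z_{m+a,i}\,z_{i,m+b}}{(u-\si_i)\,\dot P_m(\si_i)}\Big),
\qquad 1\leqslant a,b\leqslant n.
\end{equation}
This is the operator $Z_{m+a,m+b}(u)$ of \cite{m} divided by $(u+m)P_m(u)$.
Form the minors
\begin{equation}\label{minor}
T^{\,a_1\dots a_p}_{\,b_1\dots b_p}(u)=\sum_{\tau\in\mathfrak S_p}
{\rm sgn}\,\tau\cdot T_{a_1b_{\tau(1)}}(u-p+1)\cdots T_{a_pb_{\tau(p)}}(u),
\end{equation}
and set $D_0(u)=1$,
\[
D_p(u)=T^{\,1\dots p}_{\,1\dots p}(u),\qquad
C_p(u)=(u-r-p+1)\,T^{\,1\dots p-1,\,p+1}_{\,1\dots p}(u)\,D_{p-1}(u)^{-1}.
\]
The use of such minors as lowering operators goes back to Nazarov and
Tarasov~\cite{nt1}. A value is substituted for $u$ only after $C_p(u)$ has
been applied to a vector.

Taking $\ze_M$ as the highest vector, the vector attached to $\La$ in \cite{m}
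is the vector $\eta_3$ obtained in three steps:
\begin{align*}
\eta_1&=\prod_{i=1}^m\big(z_{m+k_i,i}\cdots z_{m+2,i}\,z_{m+1,i}\big)\,\ze_M,\\
\eta_2&=\prod_{(p,j)}\big(C_p(-l'_{r+p,j}-1)\cdots
C_p(-l^0_{r+p,j}+1)\,C_p(-l^0_{r+p,j})\big)\,\eta_1,\\
\eta_3&=\prod_{q=1}^{m-1}\big(s_{q+1,1}^{\,\la_{q+1,1}-\la_{q1}}\cdots
s_{q+1,q}^{\,\la_{q+1,q}-\la_{qq}}\big)\,\eta_2.
\end{align*}
Here $1\leqslant p<n$ and $1\leqslant j\leqslant r+p$. The indices $i$, $j$ and
$q$ increase from left to right, and for fixed $j$ the index $p$ decreases.

\begin{lem}\label{lem:row}
Fix $i\leqslant q\leqslant m$. Suppose that $\La,\La'\in X_q$ differ in a single
box $\al$, where $\La(\al)=q+1$ and $\La'(\al)=i$. If $q<m$, then
$s_{q+1,i}\,\ze_{\La'}=\ze_\La$. If $q=m$, then, with the parameters of $\La$,
\begin{align}
z_{m+1,i}\,\xi_{\La'}&=(-1)^{k_i-1}\,\ga_i(\mu)^{-1}\,\xi_\La,\label{zlow}\\
z_{m+1,i}\,z_{i,m+1}\,\xi_\La&=(\si_i+m)\,\dot P_m(\si_i)
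\prod_{\be\in S_{m+1}\setminus\al}\Big(1+\frac1{x_\al-x_\be}\Big)\,\xi_\La.
\label{zz}
\end{align}
If $\La\in X_m$ has no such partner $\La'$, then $z_{i,m+1}\,\xi_\La=0$. If
$\La'\in X_m$ has no such partner $\La$, then $z_{m+1,i}\,\xi_{\La'}=0$.
\end{lem}

\begin{proof}
Expanding iterated commutators gives $\pi_qE_{q+1,i}=\pi_qf_q\cdots f_i$, and
$E_{i,q+1}=e_i\cdots e_q$ on $V^{(q)}$. An element of $X_q$ is determined by its
weight and by the sets $S_t$ with $t>q+1$. So when either product is applied
to a basis vector of $V^{(q)}$, only its partner can survive the projection.

All factors of the product move entries in the same direction, so all of them
act on the box $\al$. The intermediate fillings are supertableaux by
monotonicity. With the parameters of $\La$, put $x=x_\al=l_{qi}$. The boxes
other than $\al$ with entry $t\leqslant q$ have contents $1-t,\dots,l_{qt}-1$.
Hence the arrow with label $t$ has
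\[
B=\frac{x+t}{x+1-l_{qt}}\quad(i\leqslant t\leqslant q),\qquad
A=\frac{x-l_{q,t+1}}{x+t}\quad(i\leqslant t<q).
\]
The values of $h_i-h_t$ on $\xi_{\La'}$ cancel the denominators of the numbers
$B$. So the lowering operator takes $\xi_{\La'}$ to
$(x+i)\cdots(x+q)\,\xi_\La$, divided by $\theta_i(\mu)$ if $q=m$. The first
claim now follows from \eqref{N}, and \eqref{zlow} follows from \eqref{theta}.
To get \eqref{zz}, multiply also by $\theta_i(\mu)$, by the numbers $A$ for
$t=i,\dots,m$, and by $\prod_{t<i}(x-\si_t)$.
\end{proof}

Let $F_p(u)$ be the diagonal operator which multiplies $\xi_\La$ by
$\prod_{\be\in S_{m+p}}\big(1+(u-x_\be)^{-1}\big)$. The next proof uses the
standard Gauss elimination for quantum minors; cf.~\cite[Ch.~1]{mb}.

\begin{lem}\label{lem:D}
We have $D_p(u)=F_1(u)\cdots F_p(u)$ for $p=1,\dots,n$.
\end{lem}

\begin{proof}
Let $\La\in X_m$, and consider the eigenvalue of $(u+m)F_1(u)$ on $\xi_\La$. Its
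polynomial part is $u+m+\om_{m+1}$. Its residue at the content of
$\al\in S_{m+1}$ vanishes if the box above $\al$ lies in $S_{m+1}$, or if
$\al=(m+1,1)$. The remaining boxes $\al$ are those of Lemma~\ref{lem:row}.
Comparing \eqref{zz} with \eqref{T}, we get $T_{11}(u)=F_1(u)$.

Now let $n\geqslant2$. Since $\pi_m$ commutes with $\gl_n$, we have
\begin{equation}\label{cov}
[E_{m+a,m+b},T_{cd}(u)]=\de_{bc}\,T_{ad}(u)-\de_{ad}\,T_{cb}(u).
\end{equation}
Let $e_s(u)$ be obtained from $e_s$ by dividing the coefficient of each arrow
by $u-x_\al$, where $\al$ is its box. Then
\begin{equation}\label{Fe}
[F_p(u),e_{m+p}]=e_{m+p}(u)\,F_p(u).
\end{equation}
In particular, $T_{12}(u)=e_{m+1}(u)F_1(u)$. One checks on each arrow that
\[
F_1(u-1)\,e_{m+1}(u)=e_{m+1}(u-1)\,F_1(u-1),
\]
and so $T^{11}_{12}(u)=0$. By \eqref{cov}, the operators
$T^{ac}_{bd}(u)+T^{ca}_{bd}(u)$ define a $\gl_n$-equivariant map on
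$S^2\CC^n\otimes(\wedge^2\CC^n)^*$. We have just seen that it kills the tensor
product of a highest vector and a lowest vector. That product generates the
module, so the map is zero. Hence the minors \eqref{minor} are skew-symmetric
in their upper indices.

Define recursively $T^{(1)}_{ab}=T_{ab}(u)$, $G_p=T^{(p)}_{pp}$ and
\[
T^{(p+1)}_{ab}=T^{(p)}_{ab}-T^{(p)}_{pb}\,G_p^{-1}\,T^{(p)}_{ap}\qquad(a>p).
\]
Here $G_p=1+O(u^{-1})$ is invertible. The row $(T^{(p)}_{pb})_b$ vanishes for
$b<p$. It differs from the row $(T_{pb}(u))_b$ by a combination of the earlier
rows, with coefficients on the right. By skew-symmetry we may use it in the
last factor of $D_p(u)$, which gives $D_p(u)=D_{p-1}(u-1)\,G_p$. It remains to
prove by induction on $p$ that
\[
G_p=\frac{F_1(u)\cdots F_p(u)}{F_1(u-1)\cdots F_{p-1}(u-1)}.
\]

The recursion shows that \eqref{cov} holds for $T^{(p)}$ when all indices are
at least $p$. Put $s=m+p$. Using \eqref{Fe} and the induction hypothesis, we get
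\[
T^{(p)}_{p,p+1}=e_s(u)\,G_p,\qquad T^{(p)}_{p+1,p}=[f_s,G_p],\qquad
T^{(p)}_{p+1,p+1}=G_p+[f_s,e_s(u)\,G_p].
\]
Therefore $G_{p+1}=\big(1+[f_s,e_s(u)]\big)\,G_p$. The off-diagonal entries of
$[f_s,e_s(u)]$ vanish, because the two equal terms in the proof of
Proposition~\ref{prop:rel} are divided by the same $u-x_\al$. By \eqref{pf},
the diagonal entries of $1+[f_s,e_s(u)]$ are the functions $\Phi_s(u)$. This
operator thus equals $F_{p+1}(u)/F_p(u-1)$, which completes the induction.
\end{proof}

\begin{thm}\label{thm:low}
For every supertableau $\La$, the vector $\eta_3$ is well defined and equals
$\ze_\La$.
\end{thm}

\begin{proof}
We first show that $\eta_1=\xi_{\La^\mu}$, which equals $\ze_{\La^\mu}$ since
$N(\La^\mu)=1$. By induction it suffices to prove that
\begin{equation}\label{step}
z_{m+k,i}\,\xi_{\La^{\mu+\de_i}}=\xi_{\La^\mu}
\end{equation}
when $k=k_i\geqslant1$ and $k_1=\dots=k_{i-1}=0$. By its minimality, $\La^\mu$
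is the only element of $X_m$ of its weight, so the two sides are proportional.
The two tableaux differ in row $i$, where the entries $i,m+1,\dots,m+k-1$ must
become $m+1,m+2,\dots,m+k$. These changes can only be made from right to left.
Expand $z_{m+k,i}$ by means of $z_{a+1,i}=[f_a,z_{ai}]$. The only term that
contributes is then
\[
(-1)^{k-1}\,z_{m+1,i}\,f_{m+1}\cdots f_{m+k-1}.
\]
Here $f_{m+p}$ acts on the box of content $\si_i+p$. The other entries $m+p$
have contents $\si_j+p-1$, for those $j>i$ with $k_j\geqslant p$, and
$p-m-1,\dots,p-m-\la_{m+p}$. So its coefficient is
\[
B=\frac{\si_i+m}{\si_i+m+\la_{m+p}}
\prod_{j>i,\ k_j\geqslant p}\frac{\si_i-\si_j}{\si_i-\si_j+1}.
\]
The product of these numbers over $p=1,\dots,k-1$ is $\ga_i(\mu)$, because the
factors with $j<i$ in \eqref{gamma} equal $1$. Now \eqref{step} follows from
\eqref{zlow}.

Next, \eqref{cov} gives
$T^{\,1\dots p-1,\,p+1}_{\,1\dots p}(u)=[f_{m+p},D_p(u)]$. Let $\Theta\in X_m$,
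and let the supertableau $\Theta_j$, when it exists, be obtained by changing an
entry $m+p$ in column $j$ to $m+p+1$. We use the parameters of $\Theta$. The
changed box has content $1-l'_{r+p,j}$, so the change multiplies the eigenvalue
of $F_p(u)$ by $1-(u+l'_{r+p,j})^{-1}$. Lemma~\ref{lem:D} and \eqref{telQ} give
\[
C_p(-u)\,\ze_\Theta=\sum_j d_{\Theta\Theta_j}\,
\frac{Q_p(u)}{(u-l'_{r+p,j})\,Q_{p-1}(u)}\;\ze_{\Theta_j}.
\]
If $\Theta_j$ exists, then $d_{\Theta\Theta_j}\ne0$, and so
$Q_{p-1}(l'_{r+p,j})\ne0$ by \eqref{gtn}. We may therefore put $u=l'_{r+p,j}$,
and we obtain $C_p(-l'_{r+p,j})\,\ze_\Theta=\ze_{\Theta_j}$.

The permitted fillings of $\Ga_\la/\mu$ are described by the inequalities
$\la'_{r+p,j}\geqslant\la'_{r+p-1,j}\geqslant\la'_{r+p,j+1}$. In the order
prescribed for $\eta_2$, each $\la'_{r+p,j}$ is lowered only after its lower
bounds $\la'_{r+p-1,j}$ and $\la'_{r+p+1,j+1}$ have reached their final values.
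Thus every step is permitted, and $\eta_2=\ze_\Theta$ for the element
$\Theta\in X_m$ that has the same $\mu$ as $\La$ and agrees with $\La$ outside
$\mu$.

Finally, for $q=m-1,\dots,1$ in turn, the operators $s_{q+1,i}$ write the entry
$q+1$ into the boxes where $\La$ has it, from right to left in each row. These
boxes lie in distinct columns, so all intermediate fillings are supertableaux.
By Lemma~\ref{lem:row} each step has coefficient $1$. Hence $\eta_3=\ze_\La$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bk}
E. A. Bender and D. E. Knuth, {\it Enumeration of plane partitions},
J. Combin. Theory Ser. A {\bf 13} (1972), 40--54.

\bibitem{br}
A. Berele and A. Regev, {\it Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras},
Adv. Math. {\bf 64} (1987), 118--175.

\bibitem{d}
R. G. Donnelly, {\it Extremal properties of bases for representations of
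semisimple Lie algebras}, J. Algebraic Combin. {\bf 17} (2003), 255--282.

\bibitem{flz}
V. Futorny, Z. Li and J. Zhang, {\it Representations of super Yangians with
Gelfand--Tsetlin bases}, arXiv:2604.25462.

\bibitem{fsz}
V. Futorny, V. Serganova and J. Zhang, {\it Gelfand--Tsetlin modules for
$\gl(m|n)$}, arXiv:2001.06112.

\bibitem{gt}
I. M. Gelfand and M. L. Tsetlin, {\it Finite-dimensional representations of the
group of unimodular matrices}, Dokl. Akad. Nauk SSSR {\bf 71} (1950), 825--828.

\bibitem{gv}
V. Ginzburg and E. Vasserot, {\it Langlands reciprocity for affine quantum
groups of type $A_n$}, Internat. Math. Res. Notices (1993), no.~3, 67--85.

\bibitem{grtv}
V. Gorbounov, R. Rim\'anyi, V. Tarasov and A. Varchenko, {\it Quantum cohomology
of the cotangent bundle of a flag variety as a Yangian Bethe algebra},
arXiv:1204.5138.

\bibitem{hl}
P. Hersh and C. Lenart, {\it Combinatorial constructions of weight bases: the
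Gelfand--Tsetlin basis}, Electron. J. Combin. {\bf 17} (2010), \#R33.

\bibitem{l}
K. Lu, {\it Gelfand--Tsetlin bases of representations for super Yangian and
quantum affine superalgebra}, arXiv:2103.08758.

\bibitem{mb}
A. Molev, {\it Yangians and classical Lie algebras}, Mathematical Surveys and
Monographs 143, Amer. Math. Soc., Providence, RI, 2007.

\bibitem{m}
A. I. Molev, {\it Combinatorial bases for covariant representations of the Lie
superalgebra $\gl_{m|n}$}, Bull. Inst. Math. Acad. Sin. (N.S.) {\bf 6} (2011),
415--462; arXiv:1010.0463.

\bibitem{nt1}
M. Nazarov and V. Tarasov, {\it Yangians and Gelfand--Zetlin bases},
Publ. Res. Inst. Math. Sci. {\bf 30} (1994), 459--478.

\bibitem{nt2}
M. Nazarov and V. Tarasov, {\it Representations of Yangians with
Gelfand--Zetlin bases}, J. Reine Angew. Math. {\bf 496} (1998), 181--212.

\bibitem{p1}
T. D. Palev, {\it Irreducible finite-dimensional representations of the Lie
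superalgebra $gl(n|1)$ in a Gel'fand--Zetlin basis},
J. Math. Phys. {\bf 30} (1989), 1433--1442.

\bibitem{p2}
T. D. Palev, {\it Essentially typical representations of the Lie superalgebras
$gl(n/m)$ in a Gel'fand--Zetlin basis},
Funct. Anal. Appl. {\bf 23} (1989), 141--142.

\bibitem{s}
A. N. Sergeev, {\it The tensor algebra of the identity representation as a
module over the Lie superalgebras $\gl(n,m)$ and $Q(n)$},
Math. USSR Sb. {\bf 51} (1985), 419--427.

\bibitem{sv}
N. I. Stoilova and J. Van der Jeugt, {\it Gel'fand--Zetlin basis and
Clebsch--Gordan coefficients for covariant representations of the Lie
superalgebra $\gl(m|n)$}, J. Math. Phys. {\bf 51} (2010), 093523;
arXiv:1004.2381.

\end{thebibliography}

\end{document}
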